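# Benign ghosts from deformed affine Toda charges: unitarity, bounded motion and discrete spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Smilga's conjecture that higher charges give benign ghost Hamiltonians for all affine Toda lattices, in the presence of deforming potentials of arbitrary strength. If the force is bounded by a multiple of the square root of the Toda potential, no trajectory blows up and the quantum Hamiltonian is essentially self-adjoint. The exponent 1/2 is sharp for the classical statement. For the cubic charge of the $A_2$-lattice with a confining potential, such as a harmonic oscillator with any non-zero coupling, we prove that every trajectory is bounded for all time. The quantum spectrum then consists of eigenvalues of finite multiplicity that accumulate only at $+\infty$ and $-\infty$. These results require no second conserved quantity of the deformed system.

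## 1. Introduction

Higher derivatives improve the ultraviolet behaviour of a theory, but they make its Hamiltonian unbounded from below. The resulting ghosts are called benign if no trajectory reaches a singularity in finite time and the quantum evolution is unitary. Smilga [1] proposed that higher charges of integrable systems, taken as Hamiltonians, have this property. His example was the cubic charge of the three particle Toda chain, and he observed numerically that it stays benign when an oscillator potential is added. Fring and Turner [2] extended the numerical evidence to the $A_2$, $A_6$, $B_3$ and $G_2$ affine Toda lattices. They left open which deformations are permitted and whether the quantum theories are benign. For the latter, the usual argument is a conjecture of Damour and Smilga [3] that benign classical dynamics implies benign quantum dynamics. See [4] for a review.

Rigorous results exist for other ghost models. Boundedness of all trajectories is proved in [5, 6, 7], and unitarity and moment bounds in [8, 9]. These arguments use a conserved quantity that confines the motion. Without one, the evidence for boundedness that we know of comes mainly from numerical studies [6, 11]. Deffayet et al. [10] obtained ghost spectra without accumulation points for separable models with tuned couplings, and stated the extension to non-integrable models as an open problem. Here we obtain bounded motion and such spectra without a second integral, in models whose kinetic term is cubic.

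Following [2], we call a trajectory *oscillatory* if it is bounded, *benign divergent* if it is unbounded but exists for all time, and *malevolent* if it blows up in finite time.

The affine Toda lattice of a simple Lie algebra of rank $r$ is

$$H=\tfrac12|p|^2+U(q),\qquad U(q)=\sum_{i=0}^r n_ie^{\alpha_i\cdot q},\qquad q,p\in\mathbb R^r. \tag{1.1}$$

Here $\alpha_1,\dots,\alpha_r$ are the simple roots, the $n_i$ are positive integers, and $\sum_{i=0}^r n_i\alpha_i=0$. We represent the roots in $r$ dimensions, since further dimensions only add cyclic coordinates. For $q\ne0$ some $\alpha_i\cdot q$ is positive, so

$$U(q)\ge e^{\kappa|q|}\quad\text{for some }\kappa>0. \tag{1.2}$$

We study the Hamiltonians

$$K=Q+V(q),$$

where $Q$ is a charge of (1.1) and $V$ is a smooth real potential. For $V=0$ all trajectories are bounded, because $H$ is conserved and has compact level sets. A potential destroys this conservation law, and the question is what survives.

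In section 2 we prove that $K$ is benign, classically and quantum mechanically, for all algebras and all charges (Theorem 1). Section 3 contains the estimates we need on the undeformed $A_2$-lattice. In section 4 we prove that confining deformations have only bounded trajectories (Theorem 2), that the growth condition of Theorem 1 is sharp (Theorem 3), and that confining deformations have discrete spectra (Theorem 4). Section 5 contains our conclusions. We set $\hbar=1$.

## 2. Higher derivative Hamiltonians from affine Toda lattice charges

A *classical charge* is a smooth real function $Q$ with $\{Q,H\}=0$. A *quantum charge* is a formally symmetric differential operator $\hat Q$ that commutes with $\hat H=-\frac12\Delta+U$ and whose coefficients are finite linear combinations of real exponentials. Complete commuting families exist for every affine Toda lattice; see [12] and the references there.

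**Theorem 1.** *Let $|\nabla V|\le c\,U^{1/2}$ for some constant $c$.*

*(a) For every classical charge, all trajectories of $K=Q+V$ exist for all time, and $H(t)\le e^{c|t|}H(0)$.*

*(b) For every quantum charge, $\hat K=\hat Q+V$ is essentially self-adjoint on $C_c^\infty(\mathbb R^r)$. Its unitary evolution satisfies $\langle\hat H\rangle_t\le e^{c|t|}\langle\hat H\rangle_0$.*

By (1.2), the hypothesis holds for every polynomial $V$.

*Proof.* (a) We have $|\dot H|=|p\cdot\nabla V|\le cH$, and the sets $\{H\le h\}$ are compact.

(b) We use a variant of the commutator method [13], adapted to the fact that $\hat Q$ is not $\hat H$-bounded. By (1.2), $\hat H$ has compact resolvent. Its eigenfunctions and their derivatives decay faster than any exponential, by Agmon estimates [14] and elliptic regularity. Hence $\hat Q$ acts on each eigenspace as a Hermitian matrix.

Let $\mathcal D$ be the linear span of the eigenfunctions. Since $V$ grows at most exponentially, a cut-off shows that $\mathcal D$ lies in the domain of the closure of $\hat K|_{C_c^\infty}$. It therefore suffices to prove essential self-adjointness on $\mathcal D$. All commutators below are forms on $\mathcal D$.

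Integration by parts gives

$$|\langle f,[\hat H,V]g\rangle|=\tfrac12\Big|\int\nabla V\cdot(g\nabla\bar f-\bar f\nabla g)\Big|\le c\,\|\hat H^{1/2}f\|\,\|\hat H^{1/2}g\|. \tag{2.1}$$

Put $B=(1+\hat H/n)^{-1}$. Then $[V,B]=n^{-1}B[\hat H,V]B$ has norm at most $c/4$, and Duhamel's formula gives $\|[V,e^{itB}]\|\le c|t|/4$.

Fix a real $\chi\in C_c^\infty(0,2)$ with $\chi(1)=1$. Its Fourier representation gives $\|[V,\chi(B)]\|\le C$, with $C$ independent of $n$. The operator $\chi(B)$ has finite rank, maps into $\mathcal D$, commutes with $\hat Q$, and tends strongly to $1$ as $n\to\infty$. If $(\hat K|_{\mathcal D})^*f=i\mu f$ with $\mu$ real, then

$$|\mu|\,|\langle f,\chi(B)f\rangle|=|\operatorname{Im}\langle f,\hat K\chi(B)f\rangle|=|\operatorname{Im}\langle f,V\chi(B)f\rangle|\le C\|f\|^2 .$$

Letting $n\to\infty$ gives $f=0$ whenever $|\mu|>C$. Both deficiency indices vanish.

Finally, the bounded operator $\hat HB=n(1-B)$ satisfies $[\hat K,\hat HB]=-B[\hat H,V]B$. By (2.1),

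$$|\langle f,[\hat K,\hat HB]f\rangle|\le c\,\langle f,\hat HBf\rangle .$$

This extends from the core $\mathcal D$ to the domain of the closure. Gronwall's inequality and the limit $n\to\infty$ give the stated bound. ∎

## 3. The cubic charge of the two particle $A_2$-affine Toda lattice

From now on $q$ and $p$ lie in the plane of vectors in $\mathbb R^3$ whose components sum to zero. With $a_1=e^{q_1-q_2}$, $a_2=e^{q_2-q_3}$, $a_3=e^{q_3-q_1}$,

$$H=\tfrac12|p|^2+a_1+a_2+a_3,\qquad Q=p_1p_2p_3-a_1p_3-a_2p_1-a_3p_2. \tag{3.1}$$

Up to a constant, $Q$ is the charge $Q_3$ of [2]. Its quantisation has no ordering ambiguity.

On a level set of $Q+V$, the ratio $Q/H^{3/2}$ tends to zero at infinity for the potentials we consider. We therefore need to understand the undeformed system near $Q=0$ at large $H$, both classically and quantum mechanically.

### 3.1 The tori on which the charge vanishes

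Put

$$R=\sqrt H,\qquad \ell=\log R,\qquad k=p/R,\qquad b_i=a_i/R^2 .$$

Then $(b,k)$ ranges in a compact set, $b_1b_2b_3=R^{-6}$, and $|q|\le C\ell$. We express vectors and covectors in the frame $(\partial_q,R\partial_p)$. In this frame the coefficients of $R^{-2}dH$ and $R^{-3}dQ$ are polynomials in $(b,k)$.

**Lemma 1.** *These two covectors are uniformly linearly independent on $\mathcal O=\{R>R_0,\ |Q|<\eta R^3\}$, for large $R_0$ and small $\eta>0$.*

*Proof.* By compactness and cyclic symmetry it suffices to treat the limiting points with $b_3=0$ and $R^{-3}Q=0$. Choose $y$ with $y_1-y_2=y_2-y_3=2$. On the vector $(y,k)$ the first covector equals $2$ and the second equals $3R^{-3}Q=0$. If they are dependent, the second must therefore vanish. This means

$$b_1k_3=b_2k_1=0,\qquad k_2k_3-b_2=k_1k_3=k_1k_2-b_1 .$$

The last three quantities sum to $-1$, so each equals $-1/3$. Then $b_1=b_2=0$ and $(k_1k_2k_3)^2=-1/27$, which is impossible. ∎

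Let $\mathcal B$ be the algebra of smooth functions on $\mathcal O$ that are bounded together with all their iterated derivatives along the frame. It contains $b_i$, $k_i$, $b_i\log b_i$, $1/\ell$, $q_i/\ell$ and the frame derivatives of $\ell$. Vector fields with coefficients in $\mathcal B$ are said to be of class $\mathcal B$. They form a Lie algebra.

Let $X_H,X_Q$ be the Hamiltonian vector fields. The fields $X_1=R^{-1}X_H$ and $X_2=R^{-2}X_Q$ are of class $\mathcal B$, commute, and are uniformly independent. By Lemma 1 there are also fields $Z_1,Z_2$ of class $\mathcal B$ with

$$Z_1\ell=1,\quad Z_1Q=0,\qquad Z_2\ell=0,\quad Z_2Q=R^3 .$$

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $M=(\ell_0,\infty)\times\mathbb T^2$ have coordinates $(\ell,\phi,\theta)$, with $\ell_0$ large. Write $S^m$ for the smooth functions on $M$ of which every derivative, including the zeroth, is $O(R^m\ell^N)$. The exponent $N$ may depend on the derivative.

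**Lemma 2.** *There is a covering map $\Gamma:M\to\{Q=0,\ \ell>\ell_0\}$ that preserves $\ell$ and satisfies $\partial_\phi\Gamma=T_1(\ell)X_1$ and $\partial_\theta\Gamma=T_2(\ell)X_2$. Moreover:*

*(i) $T_i\asymp\ell$, and $\partial_\ell^nT_i=O(1)$ for $n\ge1$;*

*(ii) $f\circ\Gamma\in S^0$ for all $f\in\mathcal B$;*

*(iii) $\partial_\ell^n(q\circ\Gamma)=O(1)$ for $n\ge1$.*

*Proof. Construction.* Let $\Gamma_0(\ell)$ be the point $q=(x,0,-x)$, $p=0$, with $x>0$ and $2e^x+e^{-2x}=R^2$.

The plane $q=(x,0,-x)$, $p=(y,0,-y)$ is invariant under $X_1$. The orbit of $\Gamma_0$ is the curve $y^2+2e^x+e^{-2x}=R^2$ in it. (High energy periodic orbits of this lattice are also used in [16].) The plane $p=0$ is invariant under $X_2$, and the orbit of $\Gamma_0$ is the curve $U=R^2$ in it.

In the variables $(q,k)$ both orbits are closed convex curves of diameter $\asymp\ell$, traversed with speed $\asymp1$. Their periods therefore satisfy $T_1,T_2\asymp\ell$. Define

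$$\Gamma(\ell,\phi,\theta)=\exp(\phi T_1X_1+\theta T_2X_2)\,\Gamma_0(\ell).$$

This is a proper local diffeomorphism. The joint level sets of $H$ and $Q$ are isospectral sets of periodic Jacobi matrices, which are connected tori [15]. Hence $\Gamma$ is a covering map.

*An approximate scaling symmetry.* The field $Y_0=p\cdot\partial_p+\ell^{-1}q\cdot\partial_q$ satisfies

$$Y_0a_i=2a_i+\ell^{-1}R^2\,b_i\log b_i .$$

Hence $Y_0\ell-1$, $R^{-3}(Y_0Q-3Q)$, $Y_0b_i$ and $Y_0k_i$ lie in $\ell^{-1}\mathcal B$. So do the coefficients of the brackets of $Y_0$ with the frame fields. Put

$$Y=Y_0-(Y_0\ell-1)Z_1-R^{-3}(Y_0Q-3Q)Z_2 .$$

Then $Y\ell=1$, $YQ=3Q$, and $\ell[Y,X_i]$ is of class $\mathcal B$. Since $[Y,X_i]$ annihilates $\ell$ and $Q$,

$$[Y,X_i]=\ell^{-1}\sum_jc_{ij}X_j,\qquad c_{ij}\in\mathcal B .$$

*Estimates.* Write $\partial_\ell\Gamma=Y+u_1X_1+u_2X_2$ and $(\phi_1,\phi_2)=(\phi,\theta)$. Because $\partial_\ell$ and $\partial_{\phi_i}$ commute,

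$$\partial_{\phi_i}u_j=T_i'\delta_{ij}+\frac{T_i}{\ell}\,c_{ij}\circ\Gamma,\qquad T_i'=-\frac{T_i}{\ell}\int_0^1c_{ii}\circ\Gamma\,d\phi_i. \tag{3.2}$$

The second equation follows by integrating the first over a period. Also $\Gamma_0'=(b_1-b_3)^{-1}(1,0,-1)\cdot\partial_q$, and $b_1-b_3\to1/2$ along $\Gamma_0$. Thus the $u_j(\ell,0,0)$ are restrictions of functions in $\mathcal B$.

Let $\mathcal C_n$ be the set of functions on $M$ whose $\ell$-derivatives of order at most $n$ are bounded. Suppose that $f\circ\Gamma\in\mathcal C_n$ for all $f\in\mathcal B$, which is true for $n=0$. The second equation in (3.2) gives $T_i/\ell,\ T_i'\in\mathcal C_n$. Integrating the first from $\phi=\theta=0$ gives $u_j\in\mathcal C_n$. Then

$$\partial_\ell(f\circ\Gamma)=(Yf)\circ\Gamma+\sum_ju_j\,(X_jf)\circ\Gamma \tag{3.3}$$

lies in $\mathcal C_n$, so $f\circ\Gamma\in\mathcal C_{n+1}$. The induction proves (i).

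Statement (ii) follows from $\partial_\phi^i\partial_\theta^j(f\circ\Gamma)=T_1^iT_2^j\,(X_1^iX_2^jf)\circ\Gamma$. Statement (iii) follows from (3.3) with $f=q_i$, because $Yq_i$ and $X_jq_i$ lie in $\mathcal B$. ∎

### 3.2 A gap in the spectrum of the charge

**Lemma 3.** *There is $h_0$ with the following property. If $(h,\Lambda)$ is a joint eigenvalue of $(\hat H,\hat Q)$ and $h\ge h_0$, then*

$$\Lambda=0\qquad\text{or}\qquad|\Lambda|>\frac{\pi h}{9\log h}.$$

The first two steps of the proof derive the Baxter equation and the quantisation condition of Gutzwiller and Pasquier–Gaudin [17, 18, 19]. These are known, and we include them in the form we need. The third step extracts the gap.

*Proof. The Baxter equation.* Let $t(\lambda)=\lambda^3-h\lambda-\Lambda=\prod_{j=1}^3(\lambda-\tau_j)$. With $p_j=-i\partial_j$,

$$\lambda^3-\hat H\lambda-\hat Q=(\lambda-p_3)\big[(\lambda-p_1)(\lambda-p_2)-a_1\big]-a_2(\lambda-p_1)-a_3(\lambda-p_2).$$

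Apply this operator to

$$\varphi_{\lambda,\mu}=e^{i(\lambda+\mu)((q_1+q_2)/2-q_3)}\,\mathsf K_{i(\lambda-\mu)}(2\sqrt{a_1}),$$

where $\mathsf K_\nu$ is the Macdonald function. The square bracket annihilates $\varphi_{\lambda,\mu}$ by Bessel's equation. The recurrences $(x\partial_x\mp\nu)\mathsf K_\nu=-x\mathsf K_{\nu\pm1}$ turn the remaining terms into $i\varphi_{\lambda-i,\mu}-i\varphi_{\lambda+i,\mu}$.

If $\Psi$ is the joint eigenfunction and $\mu$ is real, $u(\lambda)=\int\bar\Psi\varphi_{\lambda,\mu}\,dq$ therefore satisfies

$$u(\lambda+i)-u(\lambda-i)=i\,t(\lambda)u(\lambda). \tag{3.4}$$

Since $|\mathsf K_\nu|\le\mathsf K_{\operatorname{Re}\nu}$ and $\Psi$ decays faster than any exponential, $u$ is entire and bounded on horizontal strips. The Fourier and Kontorovich–Lebedev transforms are injective, so we can choose $\mu$ with $u\not\equiv0$.

*The quantisation condition.* Define

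$$\Delta_\pm(\lambda)=\sum_A\prod_{n\in A}\frac{-1}{t(\lambda\pm in)\,t(\lambda\pm i(n+1))},\qquad v_\pm(\lambda)=\frac{\Delta_\pm(\lambda)}{\prod_j\Gamma(1\mp i(\lambda-\tau_j))}.$$

In this subsection $\Gamma$ is Euler's function. The sum runs over the finite sets $A$ of positive integers that contain no two consecutive ones, including the empty set. The $\Gamma$-factors cancel the poles of $\Delta_\pm$, so $v_\pm$ are entire. The recursion

$$\Delta_\pm(\lambda\mp i)=\Delta_\pm(\lambda)-\frac{\Delta_\pm(\lambda\pm i)}{t(\lambda)t(\lambda\pm i)}$$

gives $v_\pm(\lambda+i)-v_\pm(\lambda-i)=-it(\lambda)v_\pm(\lambda)$. Together with (3.4), this shows that

$$c_\pm=u(\lambda+i)v_\pm(\lambda)+u(\lambda)v_\pm(\lambda+i)$$

are entire functions with period $i$. By Stirling's formula they grow at most like a power times $e^{3\pi|\operatorname{Re}\lambda|/2}$. Their expansions in powers of $e^{2\pi\lambda}$ show that they are constant. Eliminating $u(\lambda+i)$ and using the recursion again gives

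$$c_+v_--c_-v_+=i\,u\,v_+v_-D,\qquad D(\lambda)=t(\lambda)-\sum_\pm\frac{\Delta_\pm(\lambda\pm i)}{t(\lambda\pm i)\Delta_\pm(\lambda)} .$$

The right side is not identically zero, so $(c_+,c_-)\ne(0,0)$. Hence $\varrho=v_+/v_-$ takes the same value at all zeros of $D$ at which $v_+v_-\neq0$.

*The gap.* Write $h=R^2$ and $\Lambda=R^2z$. Regard $t$, $v_\pm$ and $D$ as depending on a complex parameter $z$ with $|z|\le1$. Uniformly in $z$,

$$\tau_2=-z+O(R^{-2}),\qquad \tau_{1,3}=\mp R+z/2+O(R^{-1}).$$

On the discs $|\lambda-\tau_j|\le1/4$ we have $|t(\lambda+in)|\ge c|n|R^2$ for integers $n\ne0$. There $\Delta_\pm(\lambda)$ and $\Delta_\pm(\lambda\pm i)$ equal $1+O(R^{-4})$, the functions $v_\pm$ do not vanish, and $D=t+O(R^{-2})$. By Rouché's theorem, $D$ has exactly one zero $\delta_j=\tau_j+O(R^{-4})$ in each disc. It depends holomorphically on $z$. Put

$$\Phi(z)=\frac{\varrho(\delta_1)\varrho(\delta_3)}{\varrho(\delta_2)^2}.$$

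A joint eigenvalue with $|z|<1$ satisfies $\Phi(z)=1$. At $z=0$ the polynomial $t$ is odd, so $D$ is odd and $\varrho(-\lambda)=1/\varrho(\lambda)$. Thus $\Phi(0)=1$ exactly.

For bounded $y$ and large real $x$, Stirling's formula gives

$$\Big|\frac{\Gamma(1+i(x+iy))}{\Gamma(1-i(x+iy))}\Big|\asymp|x|^{-2y}.$$

Since $\sum_j\tau_j=0$, we get $|\varrho(\delta_j)|\asymp R^{-6\operatorname{Im}\tau_j}$, and therefore $|\Phi(z)|\asymp R^{-18\operatorname{Im}z}$. So $\Phi(z)R^{-18iz}$ is bounded on the unit disc, uniformly in $R$. The Schwarz lemma gives

$$|\Phi(z)R^{-18iz}-1|\le C|z| .$$

Suppose $z$ is real, $\Phi(z)=1$ and $0<|z|\le\pi/(18\log R)$. Then the left side is at least $(36/\pi)|z|\log R$, which is impossible for large $R$. ∎

The alternative $\Lambda=0$ occurs infinitely often. To see this, let $\Pi$ be the reflection $q_i\mapsto-q_{4-i}$. It commutes with $\hat H$ and anticommutes with $\hat Q$ [1], so $\operatorname{Tr}\Pi e^{-s\hat H}\le\dim\ker\hat Q$ for all $s>0$. The Feynman–Kac formula bounds the heat kernel from below by $e^{-Cs}$ times the free Dirichlet kernel of a $\Pi$-symmetric square of side $\pi$. Hence

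$$\operatorname{Tr}\Pi e^{-s\hat H}\ge e^{-Cs}\sum_{n\ge1}e^{-sn^2/2}\sum_{j\ge1}(-1)^{j+1}e^{-sj^2/2}\longrightarrow\infty\qquad(s\to0).$$

The undeformed charge thus has an infinite-dimensional kernel, and its resolvent is not compact.

## 4. Deformations of the $A_2$-charge Hamiltonian

We call $V$ *confining* if it is polynomially bounded and, as $|q|\to\infty$,

$$|V|\to\infty,\qquad\partial^\beta V=o(|V|)\quad\text{for all }|\beta|\ge1 .$$

Every non-constant polynomial whose leading homogeneous part vanishes only at the origin is confining. This includes the potential $\epsilon|q|^2/2$ of [1, 2] for every $\epsilon\ne0$.

### 4.1 The return map at infinity

Fix an energy $E$. Suppose that for some $0\le m<2$ and all $\beta$,

$$|\partial^\beta V|\le C_\beta\,U^{m/2}(1+|q|)^{N_\beta}. \tag{4.1}$$

With $\Gamma$ as in Lemma 2, define

$$\bar V=\int_0^1V\circ\Gamma\,d\theta,\qquad G=R^{-2}T_2(\bar V-E),\qquad w=2RT_1,$$

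$$W=w^{-1}\big(\partial_\ell G\,\partial_\phi-\partial_\phi G\,\partial_\ell\big).$$

**Lemma 4.** *For large $\ell_0$ there is a covering map $M\to\{K=E,\ \ell>\ell_0\}$ that preserves $\ell$. The lifted motion has $\dot\theta=R^2T_2^{-1}(1+o(1))$, and $\ell$ changes by $o(1)$ during one turn of $\theta$. The return map $\mathcal P$ to $\theta=0$ satisfies*

$$f\circ\mathcal P=f+Wf+S^{2m-6}\qquad\text{for }f=f(\ell,\phi)\in S^0. \tag{4.2}$$

*The same formula holds for local and angular coordinates with derivatives in $S^0$. Every smooth non-contractible simple closed curve in the section meets its image under $\mathcal P$.*

*Proof.* For large $\ell$ the energy surface lies in $\mathcal O$. The flow of $Z_2$ preserves $\ell$ and increases $Q/R^3$ at unit rate, so it identifies $\mathcal O$ with $\{Q=0,\ R>R_0\}\times(-\eta,\eta)$. For these bounded times its derivatives in the frame are uniformly bounded.

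The point $\exp(\sigma Z_2)\Gamma$ has energy $E$ exactly when

$$\sigma=R^{-3}\big(E-V(\exp(\sigma Z_2)\Gamma)\big).$$

For large $\ell$ the right side is a contraction in $\sigma$. By Lemma 2 and implicit differentiation, the unique solution is

$$\sigma=R^{-3}(E-V\circ\Gamma)+S^{2m-6}\in S^{m-3}.$$

The required covering map is $\Gamma_E=\exp(\sigma Z_2)\Gamma$. Write $\Gamma_E=\Gamma+\xi$. In the frame, $\xi=\sigma Z_2\circ\Gamma+S^{2m-6}$. In particular $\xi_q\in S^{m-3}$ and $\xi_p\in S^{m-2}$, while $\Gamma_q\in S^0$ and $\Gamma_p\in S^1$.

From $\partial_\phi\Gamma=T_1X_1$ and $\partial_\theta\Gamma=T_2X_2$ we get $\Gamma^*(dp\wedge dq)=w\,d\ell\wedge d\phi$. Hence

$$\Gamma_E^*(dp\wedge dq)=w\,d\ell\wedge d\phi+d\omega,\qquad \omega=\xi_p\cdot d\Gamma_q-\xi_q\cdot d\Gamma_p+\xi_p\cdot d\xi_q .$$

The coefficients of $\omega$ lie in $S^{m-2}$, and

$$\omega(\partial_\theta)=R^{-2}T_2\,dQ(\xi)+S^{2m-5}=R^{-2}T_2(E-V\circ\Gamma)+S^{2m-5}. \tag{4.3}$$

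The trajectories follow the kernel of this two-form. Writing $\Omega=d\omega$, they satisfy

$$\frac{d\ell}{d\theta}=\frac{\Omega_{\phi\theta}}{w+\Omega_{\ell\phi}},\qquad\frac{d\phi}{d\theta}=\frac{-\Omega_{\ell\theta}}{w+\Omega_{\ell\phi}} .$$

Both right sides lie in $S^{m-3}$. By the integral form of these equations and of their variational equations, the displacement over one turn is the $\theta$-average of the right sides, up to $S^{2m-6}$. By (4.3) this average is $W+S^{2m-6}$. Taylor's formula gives (4.2).

In the frame, $R^{-2}X_K=X_2+o(1)$. The derivative of $\Gamma_E$ with respect to $\theta$ along a trajectory is $T_2X_2+o(1)$. Comparing the two gives the formula for $\dot\theta$.

Finally, by Stokes' theorem on a tube of trajectories, $\mathcal P$ preserves the integral of $\Gamma_E^*(p\cdot dq)$ over closed curves. On the section the differential of this form is the positive area form $(w+\Omega_{\ell\phi})\,d\ell\wedge d\phi$. A non-contractible curve disjoint from its image would bound with it an annulus of zero area, which is impossible. ∎

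### 4.2 Bounded motion

**Theorem 2.** *If $V$ is confining, every trajectory of $K=Q+V$ is bounded. More precisely, for each $E$ there are constants $C,N$ such that every trajectory of energy $E$ satisfies*

$$\sup_{t\in\mathbb R}H(t)\le C\,H(0)\,\big(\log H(0)\big)^N .$$

We construct invariant tori near infinity, a strategy that goes back to work on forced oscillators [21, 22]. We use Moser's small twist theorem [20, Theorem 3] in the following form. There are $n$ and $\delta>0$, independent of $\gamma\in(0,1]$, such that a map

$$(\psi,I)\longmapsto\big(\psi+\gamma(I+f),\ I+\gamma g\big),\qquad(\psi,I)\in\mathbb T\times[1,2], \tag{4.4}$$

has an invariant non-contractible simple closed curve, provided that $\|f\|_{C^n}+\|g\|_{C^n}<\delta$ and every closed curve $I=I(\psi)$ meets its image.

*Proof.* The map $p\mapsto-p$ exchanges the flows of $Q+V$ and $Q-V$, so we may assume $V\to+\infty$. Condition (4.1) holds with $m=0$.

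*Step 1: $\bar V\to\infty$ uniformly in $\phi$.* Fix $L$ and $T$. Consider an orbit segment of $X_2$ of duration $T$ that starts in the disc $|q|\le L$. On it $b=O(R^{-2})$. As $\ell\to\infty$ it therefore approaches a uniform straight motion whose velocity is the projection of $(k_2k_3,k_3k_1,k_1k_2)$ to the plane, with $|k|^2=2$. The speed is $\sqrt{2/3}$, so the segment spends time at most $3(L+1)$ in the disc.

The fraction of a period spent in the disc is thus at most $3(L+1)(1/T+1/T_2)$ for large $\ell$. Since $T$ is arbitrary, this fraction tends to zero, and the claim follows.

*Step 2: the averaged flow twists.* By Lemma 2(iii), for every $\varepsilon>0$ there is $C_\varepsilon$ with

$$|\partial_\ell^j(V\circ\Gamma)|\le\varepsilon\,V\circ\Gamma+C_\varepsilon,\qquad j=1,2 .$$

With Step 1 this gives $\partial_\ell^j\bar V=o(\bar V)$. Using also Lemma 2(i), we find that $G>0$ for large $\ell$, and that $\rho=-\frac12\log G$ satisfies

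$$\rho-\ell\in S^0,\qquad 0\le\ell-\rho\le C\log\ell,\qquad\partial_\ell\rho=1+o(1),\qquad\partial_\ell^2\rho=o(1). \tag{4.5}$$

Hence $(\rho,\phi)$ are coordinates near infinity. In them $W=-v\,\partial_\phi$, where

$$v=2G\,\partial_\ell\rho/w>0,\qquad v\in S^{-3},\qquad 1/v\in S^3,\qquad\partial_\rho\log v=-3+o(1).$$

Define, integrating at fixed $\rho$,

$$\nu(\rho)=\Big(\int_0^1\frac{d\phi}{v}\Big)^{-1},\qquad\psi=-\nu\int_0^\phi\frac{d\phi'}{v}\in\mathbb T .$$

Then

$$W\nu=0,\qquad W\psi=\nu,\qquad\nu'/\nu=-3+o(1).$$

The change of coordinates $(\ell,\phi)\mapsto(\log\nu,\psi)$ is triangular, and the diagonal entries of its Jacobian have reciprocals in $S^0$. So all derivatives of this change and of its inverse are bounded by powers of $\ell$.

*Step 3: invariant tori.* By (4.2), the return map is

$$\psi\mapsto\psi+\nu+S^{-6},\qquad\log\nu\mapsto\log\nu+S^{-6}.$$

For small $\gamma$ put $I=\nu/\gamma\in[1,2]$. On this annulus $R^{-3}$ equals $\gamma$ up to powers of $|\log\gamma|$. The return map therefore has the form (4.4), with

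$$\|f\|_{C^n}+\|g\|_{C^n}\le C\gamma|\log\gamma|^{N}\longrightarrow0 .$$

The intersection property holds by Lemma 4. Moser's theorem gives an invariant curve in the annulus for every sufficiently small $\gamma$. The trajectories through this curve form an invariant torus that separates the two ends of $M$.

Given a large $\ell_1$, choose $\gamma$ so that the annulus lies in $\ell_1+1\le\rho\le\ell_1+2$. By (4.5), the torus lies in $\ell_1<\ell<\ell_1+C\log\ell_1$. A trajectory that passes from $\ell\le\ell_1$ to the far side of this shell would have a lift crossing the torus, which is impossible. Taking $\ell_1$ to be the larger of $\ell(0)$ and a fixed constant proves the bound. ∎

### 4.3 Malevolent potentials

**Theorem 3.** *For each $0<m<2$ there is a smooth $V$ with $|\partial^\beta V|\le C_\beta U^{m/2}$ for all $\beta$, such that $Q+\epsilon V$ has an unbounded trajectory for every $\epsilon\ne0$ and every energy. This trajectory is benign divergent if $m\le1$ and malevolent if $m>1$.*

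In particular, the exponent $1/2$ in Theorem 1(a) cannot be increased, even for arbitrarily weak coupling.

*Proof.* Put $x=\log(a_1/a_2)$ and

$$V=(a_1a_2)^{m/4}\,\chi(x)\,\vartheta(q_1-q_3).$$

Here $\chi\in C_c^\infty(\mathbb R)$ is to be chosen, and $\vartheta$ is smooth, zero on $(-\infty,0]$ and one on $[1,\infty)$. The required bounds hold.

Use the coordinates $s=T_1\phi\in[-1,1]$ and $t=T_2\theta$, so that $\Gamma=\exp(sX_1+tX_2)\Gamma_0$. The flow $\exp(sX_1)$ moves $q$ by a bounded amount. Hence only a bounded interval of $t$ around $0$ contributes to $\bar V$. There $b_1,b_2\asymp1$, and the equations for $(\log b_1,\log b_2,k)$ depend smoothly on the parameter $R^{-6}$, through $b_3=R^{-6}/(b_1b_2)$. For the potential $\epsilon V$ this gives

$$G=\epsilon R^{m-2}F(s,R^{-6})-ER^{-2}T_2,$$

with $F$ smooth up to $R^{-6}=0$. The function $F(s):=F(s,0)$ is linear in $\chi$, and it is even by time reversal.

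At $s=0$ and $R^{-6}=0$ we have $k=0$, $b_1+b_2=1$ and $x=-t$. The $H$-flow gives

$$\partial_s^2x=-3\tanh(x/2),\qquad\partial_s^2\log(b_1b_2)=-1 .$$

With $g(x)=(2\cosh(x/2))^{-m/2}$ it follows that

$$F(0)=\int g\chi\,dx,\qquad F''(0)=\int\Big(3\big(g\tanh\tfrac x2\big)'-\tfrac m4g\Big)\chi\,dx .$$

These functionals of $\chi$ are linearly independent, because $(g\tanh\frac x2)'/g$ is not constant. Choose $\chi$ with $F(0)=0$ and $F''(0)<0$, and perturb it slightly so that $F(0)>0$. Then $F$ has two simple zeros near $0$, with slopes of opposite sign. Let $s_0$ be the one with $\epsilon F'(s_0)<0$.

Since $w\,d\ell\wedge d\phi=2R\,d\ell\wedge ds$, formula (4.2) gives the increments per return:

$$\delta\ell=-\tfrac12R^{m-3}\big(\epsilon F'(s)+o(1)\big),\qquad\delta s=\tfrac12R^{m-3}\big((m-2)\epsilon F(s)+o(1)\big).$$

Take a narrow strip $|s-s_0|\le d$, $\ell\ge\ell_1$, with $\ell_1$ large. In it $\delta\ell\asymp R^{m-3}$ is positive, and points on either side $s=s_0\pm d$ are mapped out across that side.

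On the segment $\ell=\ell_1$, consider the points whose orbits first leave across the upper side and those whose orbits first leave across the lower side. These sets are disjoint, open and non-empty. By connectedness some orbit never leaves, and along it $\ell\to\infty$.

Each return takes a time $\asymp\ell R^{-2}$. The total time is therefore comparable to $\int^\infty\ell\,e^{(1-m)\ell}d\ell$, which is finite exactly when $m>1$. ∎

### 4.4 Discrete spectrum

**Theorem 4.** *If $V$ is confining, the self-adjoint operator $\hat K=\hat Q+V$ has compact resolvent, and its spectrum is unbounded above and below.*

We first show that zero modes of $\hat Q$ cannot concentrate at high momentum in a bounded region.

**Lemma 5.** *If $f_n\to0$ weakly in $L^2(\mathbb R^2)$ and $\hat Qf_n=0$ in the sense of distributions, then $f_n\to0$ in $L^2_{\rm loc}$.*

*Proof.* We use microlocal defect measures [23]. Any subsequence has a further subsequence and a finite positive measure $\mu$ on $\mathbb R^2\times S^1$ such that

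$$\langle f_n,Af_n\rangle\to\int\sigma(A)\,d\mu .$$

This holds for every classical pseudodifferential operator $A$ of order zero with compactly supported kernel, where $\sigma(A)$ is the principal symbol. It suffices to show that $\mu=0$.

Let $A$ now have order $-2$, compactly supported kernel and principal symbol $a$. The function $Af_n$ lies in the Sobolev space $H^2$ and has compact support, and $\hat QAf_n=[\hat Q,A]f_n$ lies in $L^2$. The operator $\hat Q$ is the constant coefficient operator $P(p)=p_1p_2p_3$ plus a first order operator. Mollifying $Af_n$ therefore gives $\langle f_n,[\hat Q,A]f_n\rangle=0$. In the limit,

$$\int\nabla P(p)\cdot\partial_qa\,d\mu=0 .$$

Thus $\mu$ is invariant under the translations $(q,p)\mapsto(q+t\nabla P(p),p)$. On the unit circle $|\nabla P|^2=1/6$, so these translations move every compact set to infinity. A finite invariant measure must vanish. ∎

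*Proof of Theorem 4.* Self-adjointness follows from Theorem 1. Complex conjugation reverses the sign of $\hat Q$, so we may assume $V\to+\infty$. Since $\mathcal D$ is a core, we must show that

$$\{f\in\mathcal D:\ \|f\|+\|\hat Kf\|\le1\}$$

is precompact. Write $f=f^0+f^1$, where $f^0$ is the projection to $\ker\hat Q$. Both parts lie in $\mathcal D$.

Let $J$ be the inverse of $\hat Q$ on $(\ker\hat Q)^\perp$ and zero on $\ker\hat Q$. It commutes with $\hat H$, and by Lemma 3 the operator $\hat H^{3/4}J$ is bounded. By (1.2), $V^4\le CU\le C\hat H$. Operator monotonicity of the square root shows that $V\hat H^{-1/4}$ is bounded, and hence so is $\hat H^{-1/4}V$. From $f^1=J(\hat Kf-Vf)$ we obtain

$$\|\hat H^{1/2}f^1\|\le\|\hat H^{1/2}J\|\,\|\hat Kf\|+\|\hat H^{3/4}J\|\,\|\hat H^{-1/4}Vf\|\le C .$$

So the components $f^1$ form a precompact set, and $\|Vf^1\|\le C$.

Because $\hat Qf^0=0$,

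$$\langle f^0,Vf^0\rangle=\langle f^0,\hat Kf\rangle-\langle f^0,Vf^1\rangle\le C .$$

As $V\to+\infty$, the mass of $f^0$ outside a large disc is uniformly small. Any sequence of components $f^0$ has a weakly convergent subsequence. By Lemma 5, applied after subtracting the limit, it converges in $L^2_{\rm loc}$, and hence in $L^2$. This proves compactness of the resolvent.

Finally, for a fixed normalised $f\in C_c^\infty$, the expectation of $\hat K$ in the state $e^{isk\cdot q}f$ is $s^3k_1k_2k_3+O(s^2)$. This is unbounded in both directions. ∎

It follows that $\hat K$ has an orthonormal basis of eigenfunctions and that every orbit $\{e^{-it\hat K}f\}$ is precompact. For any state and any $\varepsilon>0$ there is thus an $h$ such that the probability of finding $\hat H>h$ stays below $\varepsilon$ for all time.

## 5. Conclusions

Higher charges of affine Toda lattices are benign under all polynomial deformations, and their unitarity follows without the conjecture of [3]. For the harmonically deformed $A_2$-charge of [1, 2], all trajectories are bounded at every coupling. In particular, the transition seen in [2] near $\epsilon\approx0.8944$ involves no loss of boundedness. Every non-zero harmonic coupling also removes the infinite degeneracy of the undeformed quantum charge.

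Integrability of the deformed system plays no role. The proof of Theorem 2 concerns only large $H$, so it remains valid after adding any smooth compactly supported function on phase space, however chaotic the resulting motion. Likewise, Theorem 4 remains valid after adding any bounded self-adjoint operator.

We have not proved that the harmonic deformation itself has no second integral, nor explained the transition in [2]. Theorems 2 and 4 use rank two and leave higher rank open. Table 1 summarises the results.

| Charge | Potential | Classical motion | Quantum Hamiltonian |
|---|---|---|---|
| any, for any algebra | $\lvert\nabla V\rvert\le cU^{1/2}$ | never malevolent | essentially self-adjoint |
| cubic, $A_2$ | $V=0$ | oscillatory | infinite-dimensional kernel |
| cubic, $A_2$ | confining | oscillatory | compact resolvent |
| cubic, $A_2$ | Theorem 3, $0<m\le1$ | some trajectories benign divergent | essentially self-adjoint |
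| cubic, $A_2$ | Theorem 3, $1<m<2$ | some trajectories malevolent | not treated |

**Table 1:** Classical and quantum behaviour of $K=Q+V$.
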